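\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathrm H}
\newcommand{\Conf}{\mathrm C}
\newcommand{\Ebar}{\overline{\mathrm{Emb}}_c}
\newcommand{\Emn}{\Ebar(\R^m,\R^n)}
\newcommand{\EH}{\mathcal E^{m,n}_{\HH}}
\newcommand{\Ep}{\mathcal E^{m,n}_{\pi}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\hR}{\operatorname{hRmod}_\Omega}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Logarithmic forms and long embeddings]{Logarithmic forms and the graph-complexes of spaces of long embeddings}
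\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arone and Turchin showed that for $n\ge 2m+2$ the rational homology and homotopy groups of the space of long embeddings $\R^m\hookrightarrow\R^n$ modulo immersions are computed by graph-complexes. We give a short proof that does not use the formality of the little discs operads. Its place is taken by a \v Cech--de Rham complex, graded by counting the forms $d\log(z_i-z_j)$ on the last factor of $\R^n=\R^{n-2}\times\C$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $m\ge1$, and let $\R^m\subset\R^n$ be spanned by the first $m$ coordinates. An embedding or immersion $\R^m\to\R^n$ is \emph{long} if it equals the inclusion outside a compact set. We write $\Emn$ for the homotopy fiber, over the inclusion, of the map from long embeddings to long immersions. Throughout, $n\ge 2m+2$. Arone and Turchin \cite{AT1,AT2} expressed the rational homology and homotopy of this space through graph-complexes. We prove their theorem without operads and without configuration space integrals.

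The new step is Theorem~\ref{t:formal}, and its idea is as follows. Two discs in $\R^{n-2}\times\C$ parallel to $\R^m$ are disjoint exactly when their projections to $\R^{n-2}$ are disjoint or their complex coordinates differ. This alternative defines an open cover of the space of configurations of discs. In the \v Cech--de Rham complex of the cover, the only forms needed in the complex directions are products of the $d\log(z_i-z_j)$. The number of such factors is a grading. It is preserved by all restriction maps, and it separates the cohomological degrees. Formality then follows by truncation.

\subsection{Rational homology and homotopy in terms of graphs and $\Omega$-modules}\label{ss:statement}
Write $k=\{1,\dots,k\}$ and $k_+=\{0,\dots,k\}$, based at $0$. Let $\Gamma$ be the category of finite pointed sets, and $\Omega$ that of finite sets and surjections. Right modules over these categories are contravariant functors to vector spaces, and left modules are covariant ones. Coefficients are rational unless indicated otherwise.

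The configuration space $\Conf(k,\R^n)$ is $(n-2)$-connected. By \cite{Arn,Coh}, its cohomology algebra is generated by the classes $\omega_{ij}$ of degree $n-1$ pulled back along $x_i-x_j\colon\Conf(k,\R^n)\to\R^n\setminus0$, with defining relations
\begin{equation}\label{e:arnold}
\omega_{ji}=(-1)^n\omega_{ij},\qquad \omega_{ij}^2=0,\qquad
\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0.
\end{equation}
It has the basis
\begin{equation}\label{e:basis}
\omega_{i_1j_1}\cdots\omega_{i_tj_t},\qquad i_a<j_a,\quad j_1<\dots<j_t.
\end{equation}
A pointed map $\phi\colon k_+\to l_+$ determines a homotopy class $\Conf(l,\R^n)\to\Conf(k,\R^n)$: the $j$-th point becomes a small cluster indexed by $\phi^{-1}(j)$, and the remaining points are placed near infinity. On cohomology it acts by
\begin{equation}\label{e:action}
\omega_{ij}\mapsto\omega_{\phi(i)\phi(j)},\qquad\text{where }\omega_{ii}=\omega_{i0}=\omega_{0i}=0.
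\end{equation}
So the homology and the rational homotopy of $\Conf(\bullet,\R^n)$ are right $\Gamma$-modules. The \emph{cross-effect} of a right $\Gamma$-module $N$ is the right $\Omega$-module whose $k$-th component is $N(k_+)$ modulo the images of the $k$ maps $N((k-1)_+)\to N(k_+)$ that send one element to the base point. This functor is exact \cite{Pir}, and we denote it by a hat. The diagonals make $\widetilde\HH_*(S^{m\bullet})$ a right $\Omega$-module. We write $\hR$ for the derived complex of maps of right $\Omega$-modules.

A \emph{hairy graph} has unlabeled external vertices of valence $1$ and unlabeled internal vertices of valence $\ge3$, with an external vertex in each component. Loops, multiple edges and the empty graph are allowed. External vertices, internal vertices and edges have degrees $-m$, $-n$ and $n-1$. An orientation orders all of these and directs each edge. Reordering costs the Koszul sign, and reversing an edge costs $(-1)^n$. The chain complex $\EH$ is spanned by oriented hairy graphs. Its differential sums over all expansions of an internal vertex into an edge. The new vertex and edge are put first in the order, and the edge points to the new vertex. Connected nonempty graphs span a subcomplex $\Ep$, and $\EH$ is the graded symmetric algebra on $\Ep$. A graph with $E$ edges, $I$ internal vertices and $s$ external vertices has \emph{Hodge degree} $s$ and \emph{complexity} $t=E-I$. Both complexes split according to $(s,t)$.

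\begin{theorem}[Arone--Turchin]\label{t:main}
For $n\ge2m+2$ there are isomorphisms of graded vector spaces
\begin{align*}
\text{\rm(i)}&& \HH_*(\Emn)&\cong\HH(\EH)\cong
\HH\,\hR\bigl(\widetilde\HH_*(S^{m\bullet}),\hat\HH_*\Conf(\bullet,\R^n)\bigr),\\
\text{\rm(ii)}&& \Q\otimes\pi_*\Emn&\cong\HH(\Ep)\cong
\HH\,\hR\bigl(\widetilde\HH_*(S^{m\bullet}),\Q\otimes\hat\pi_*\Conf(\bullet,\R^n)\bigr).
\end{align*}
The isomorphisms on the right come from equivalences of complexes
\begin{align}
\EH(s,t)&\simeq\hR\bigl(\widetilde\HH_{ms}(S^{m\bullet}),\hat\HH_{t(n-1)}\Conf(\bullet,\R^n)\bigr),\label{e:extH}\\
\Ep(s,t)&\simeq\hR\bigl(\widetilde\HH_{ms}(S^{m\bullet}),\Q\otimes\hat\pi_{t(n-2)+1}\Conf(\bullet,\R^n)\bigr).\label{e:extP}
\end{align}
\end{theorem}

This combines Theorems 1.1, 2.1 and 2.2 of \cite{AT2}. Part (i) contains the homology theorem of \cite{AT1}, which we do not assume. In \cite{AT2} one passes from real to rational coefficients, and from homology to homotopy, by comparing ranks. We obtain the isomorphisms on the left in the same sense, starting from complex coefficients.

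\subsection{Earlier proofs and sources of ideas}
The original proof combines manifold calculus with the formality of the inclusion of the little $m$-discs operad in the little $n$-discs operad \cite{K2,LV}. The latter is proved by integrating semi-algebraic forms over compactified configuration spaces. Fresse, Turchin and Willwacher \cite{FTW} reach the larger range $n\ge m+3$. They use operadic formality together with delooping theorems and the rational homotopy theory of operads.

Closest to our argument is the work of Boavida de Brito and Horel \cite{BH1,BH2}. They also obtain weights from a planar factor of $\R^n$, and in \cite{BH2} they apply them to long knots. Their weights come from the Grothendieck--Teichm\"uller action on the completed little $2$-discs operad and from an additivity theorem. Here the weight is the degree of a logarithmic form. Our cover is a version for discs of Wiltshire-Gordon's cover of configurations in a product \cite{WG}. The logarithmic forms are Arnol'd's \cite{Arn}, and their use in $\R\times\C$ is familiar from the Kontsevich integral \cite{K1}. That purity implies formality is a classical principle; see \cite{Sul,CH}.

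The remaining steps follow known ideas, and we include their proofs. Lemma~\ref{l:res} is from \cite{K2,LV}, and Lemma~\ref{l:indec} from \cite{LT,SW}. Subsection~\ref{ss:tensor} and the passage from homology to homotopy follow \cite{AT2}. Lemma~\ref{l:scan} is a form of results in \cite{Pir,AT1}.

Apart from standard algebraic topology, we quote only Weiss's theorems (W1)--(W3) on manifold calculus and Brieskorn's theorem (B) on hyperplane arrangements. They are stated where they are used.

\subsection{Outline of the sections}
Section~\ref{s:calc} expresses the homology of $\Emn$ through a diagram of finite-dimensional manifolds. Section~\ref{s:formal} shows that this diagram is formal. Section~\ref{s:graphs} resolves its cohomology by graphs and proves \eqref{e:extH} and \eqref{e:extP}. Section~\ref{s:end} computes the resulting homotopy colimit and completes the proof.

We write $\cA(Y)$ for the complex-valued de Rham algebra of a manifold $Y$, and $(-)^\vee$ for the graded dual. Chain complexes are regarded as cochain complexes, when necessary, by negating degrees. The homotopy colimit of a diagram of complexes is the direct sum total complex of its simplicial replacement. It preserves quasi-isomorphisms, and its dual is the homotopy limit of the duals.

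\section{Standard embeddings}\label{s:calc}

\subsection{A family of open sets}
For $r\ge1$ put $N_r=\R^m\setminus[-r,r]^m$. A \emph{box} is a product of open intervals of length at most $1$. A \emph{cell} is a nonempty set of the form $B$ or $B\cap N_r$, with $B$ a box. Cells are star-shaped: $B\cap N_r$ is the union of the boxes $\{x\in B:|x_j|>r\}$, and the nonempty ones among these have a common point.

Let $\cP$ be the poset, under inclusion, of the sets
\[
U=U_0\sqcup U_1\sqcup\dots\sqcup U_k\qquad(k\ge0),
\]
where $U_0$ is some $N_r$, the other $U_i$ are cells, and the closures $\overline U_i$ are pairwise disjoint. The definition is made so that:
\begin{equation}\label{e:P}
\text{$\cP$ is closed under intersections, and every finite set lies in some $U\in\cP$.}
\end{equation}
For each $U$ we number its cells and choose a star center $c_i\in U_i$ for $1\le i\le k$. The open set $U^+=U\cup\{\infty\}\subset S^m$ has contractible components, and $\pi_0U^+=k_+$ defines a functor $\cP\to\Gamma$.

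For $d\ge m$, call a map $\overline U\to\R^d$ \emph{standard} if it is the inclusion on $\overline U_0$ and has the form $x\mapsto\lambda_ix+v_i$ on each other $\overline U_i$, with $\lambda_i>0$ and $v_i\in\R^d$. Let $F(U)$ be the space of injective standard maps $\overline U\to\R^n$. It is open in $(\R_{>0}\times\R^n)^k$, and restriction makes it a contravariant functor of $U$.

\begin{lemma}\label{l:F}
Evaluation at the centers is a weak equivalence $F(U)\to\Conf(k,\R^n)$. An inclusion $U\subset U'$ inducing $\phi\colon k_+\to k'_+$ acts on cohomology by \eqref{e:action}.
\end{lemma}

\begin{proof}
The images of the centers lie in $Y=\R^n\setminus\overline U_0$. For a fixed configuration in $Y$, the map is injective when the scales $\lambda_i$ are small, and it stays injective when they decrease. Choose by a partition of unity a continuous admissible common scale $\varepsilon$. Moving each $\lambda_i$ first to $\min(\lambda_i,\varepsilon)$ and then to $\varepsilon$ shows that $F(U)\simeq\Conf(k,Y)$. Since $Y$ is open and star-shaped about $0$, shrinking compact families towards $0$ shows that $\Conf(k,Y)\to\Conf(k,\R^n)$ is a weak equivalence.

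The image of $\omega_{ij}$ in $\HH^*F(U')$ is pulled back along $f\mapsto f(c_i)-f(c_j)$. If $\phi(i)=\phi(j)$, this vector has constant direction. If $\phi(i)=0\ne\phi(j)$, the map factors through the contractible space $\R^n\setminus\overline U{}'_0$, and likewise with $i$ and $j$ exchanged. Otherwise, slide $c_i$ and $c_j$ to the centers of the two cells of $U'$ containing them.
\end{proof}

\subsection{Manifold calculus}
For an open set $V\subset\R^m$ with bounded complement, define $\Ebar(V,\R^n)$ as for $V=\R^m$. Let $\Phi(V)$ be its complex of singular chains over $\C$, and let $T_p\Phi$ be the Taylor approximations of $\Phi$. Equivalences of chain complexes are here understood in nonnegative degrees. We use three facts.
\begin{enumerate}
\item[(W1)] $\Phi(V)\simeq T_p\Phi(V)$ if $V$ is a disjoint union of a collar of infinity and at most $p$ open discs.
\item[(W2)] If every set of at most $p$ points of $\R^m$ lies in some member of a family $\{V_\alpha\}$, then $T_p\Phi(\R^m)$ is the homotopy limit of $T_p\Phi$ over the finite intersections of the $V_\alpha$.
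\item[(W3)] $\Phi(\R^m)\simeq\holim_pT_p\Phi(\R^m)$ when $n\ge2m+2$.
\end{enumerate}
The first two are general properties of Taylor approximations \cite[Sections 3--6 and 10]{W1}. The third is the convergence theorem of \cite{W2}; for the compactly supported formulation see also \cite[Introduction]{AT1}.

\begin{proposition}\label{p:calc}
For $j\ge0$, the space $\HH_j(\Emn;\C)$ is dual to $\HH^j\bigl(\hocolim_{U\in\cP}\cA(F(U))\bigr)$.
\end{proposition}

\begin{proof}
By \eqref{e:P} and (W2), $T_p\Phi(\R^m)\simeq\holim_{U\in\cP}T_p\Phi(U)$. Take the homotopy limit over $p$. By (W3) and (W1) we get $\Phi(\R^m)\simeq\holim_{U\in\cP}\Phi(U)$.

The straight line from a standard embedding to the inclusion consists of immersions. This gives a natural map $F(U)\to\Ebar(U,\R^n)$. Taking $1$-jets at the centers identifies the map from embeddings of $U$ to immersions of $U$, up to weak equivalence, with
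\[
\Conf(k,\R^n)\times J^k\longrightarrow(\R^n\times J)^k,
\]
where $J$ is the space of linear injections $\R^m\to\R^n$. So evaluation at the centers is a weak equivalence $\Ebar(U,\R^n)\to\Conf(k,\R^n)$. By Lemma~\ref{l:F}, $F(U)\to\Ebar(U,\R^n)$ is one too. Finally, $F(U)$ has finite-dimensional homology, so integration is a natural quasi-isomorphism from its smooth chains to $\cA(F(U))^\vee$.
\end{proof}

\section{Formality from logarithmic forms}\label{s:formal}

\begin{theorem}\label{t:formal}
The functors $U\mapsto\cA(F(U))$ and $U\mapsto\HH^*(F(U);\C)$, from $\cP$ to commutative differential graded algebras, are connected by natural quasi-isomorphisms.
\end{theorem}

The proof fills this section. It uses only that $n\ge m+2$ and $n\ge4$.

\subsection{A natural open cover}
Write $\R^n=\R^{n-2}\times\C$, so that $\R^m$ lies in the first factor. Let $X$ be the manifold of all standard maps $\overline U\to\R^{n-2}$. A standard map to $\R^n$ is a pair $(a,z)$, where $a\in X$ and $z=(z_0,\dots,z_k)$ lists the constant values of the complex coordinate on the $\overline U_i$. In particular $z_0=0$. For a set $G$ of two-element subsets $ij$ of $k_+$, define the open sets
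\begin{align*}
X_G&=\{a\in X: a(\overline U_i)\cap a(\overline U_j)=\emptyset\text{ for all }ij\notin G\},\\
Z_G&=\{z\in 0\times\C^k: z_i\ne z_j\text{ for all }ij\in G\}.
\end{align*}
The map $(a,z)$ is injective if and only if every pair $ij$ satisfies one of these two conditions. Hence
\[
F(U)=\bigcup_G X_G\times Z_G,\qquad
\bigcap_{q=0}^p\,(X_{G_q}\times Z_{G_q})=X_{G_0\cap\dots\cap G_p}\times Z_{G_0\cup\dots\cup G_p}.
\]
Consider the cosimplicial \v Cech algebra of this cover, taken over all ordered tuples:
\[
\check C^p(U)=\prod_{G_0,\dots,G_p}\cA\bigl(X_{G_0\cap\dots\cap G_p}\times Z_{G_0\cup\dots\cup G_p}\bigr).
\]

This is a functor of $U$. Indeed, let $U\subset U'$ induce $\phi\colon k_+\to k'_+$. For a set $G'$ of pairs in $k'_+$, put $\phi^*G'=\{ij:\phi(i)\phi(j)\in G'\}$. Restriction sends $z$ to $z\circ\phi$, so it maps $Z_{G'}$ into $Z_{\phi^*G'}$. It also maps $X_{G'}$ into $X_{\phi^*G'}$. To see this, let $a\in X_{G'}$ and $ij\notin\phi^*G'$. If $\phi(i)\ne\phi(j)$, then $a(\overline U_i)$ and $a(\overline U_j)$ are disjoint by the definition of $X_{G'}$. If $\phi(i)=\phi(j)$, they are disjoint because $a$ is injective on $\overline U{}'_{\phi(i)}$. Thus $G'\mapsto\phi^*G'$ is a map of covers, and these maps compose strictly.

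\subsection{The weight}
Let $L_G\subset\cA(Z_G)$ be the subalgebra generated by the closed forms $d\log(z_i-z_j)$ with $ij\in G$. We apply Brieskorn's theorem \cite[Lemme 5]{Br}:
\begin{enumerate}
\item[(B)] For finitely many hyperplanes $\{\ell_\alpha=0\}$ in $\C^k$, the algebra generated by the forms $d\log\ell_\alpha$ maps isomorphically onto the complex cohomology of the complement.
\end{enumerate}
By (B) and the K\"unneth formula, the inclusion
\[
K^p(U):=\prod_{G_0,\dots,G_p}\cA(X_{G_0\cap\dots\cap G_p})\otimes L_{G_0\cup\dots\cup G_p}\ \subset\ \check C^p(U)
\]
is a quasi-isomorphism. Define the \emph{weight} in $K^p(U)$ to be the form degree in the factor $L$. It is at most $k$, is additive under products, and is preserved by the differential and the cosimplicial maps. For $ij\in\phi^*G'$, restriction pulls $d\log(z_i-z_j)$ back to $d\log(z_{\phi(i)}-z_{\phi(j)})$. So $K^\bullet$ is a subfunctor of $\check C^\bullet$, and the weight is natural in $U$.

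Let $\Tot$ be the Thom--Sullivan totalization \cite{Nav}. It turns a cosimplicial commutative differential graded algebra into a commutative differential graded algebra, and as a complex it is naturally quasi-isomorphic to the usual total complex. By the Mayer--Vietoris principle \cite[\S8]{BT} we have natural quasi-isomorphisms of algebras
\begin{equation}\label{e:zigzag}
\cA(F(U))\longrightarrow\Tot\check C^\bullet(U)\longleftarrow\Tot K^\bullet(U)=\bigoplus_{t\ge0}W_t(U),
\end{equation}
where $W_t(U)$ is the part of weight $t$.

\subsection{Purity}
\begin{lemma}\label{l:pure}
The cohomology of $W_t(U)$ is concentrated in degree $t(n-1)$.
\end{lemma}

\begin{proof}
The weight grades the algebra $\HH^*(F(U);\C)$, which is generated by the classes $\omega_{ij}$ of degree $n-1$. So it suffices to show that $\omega_{ij}$ has weight $1$.

Cover $\R^n\setminus0$ by $Y_0=(\R^{n-2}\setminus0)\times\C$ and $Y_1=\R^{n-2}\times(\C\setminus0)$. Let $\sigma$ be a closed form generating $\HH^{n-3}(\R^{n-2}\setminus0)$. By Mayer--Vietoris, $\HH^{n-1}(\R^n\setminus0;\C)$ is generated by the \v Cech $1$-cocycle $\sigma\wedge d\log z$ on $Y_0\cap Y_1$.

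Up to a nonzero scalar, $\omega_{ij}$ is the pullback of this generator along $\gamma(f)=f(c_i)-f(c_j)$. Put $e(G)=1$ if $ij\in G$, and $e(G)=0$ otherwise. Then $\gamma$ maps $X_G\times Z_G$ into $Y_{e(G)}$. The pullback is therefore represented by the cocycle
\[
(G_0,G_1)\longmapsto\bigl(e(G_1)-e(G_0)\bigr)\,\gamma^*\sigma\wedge d\log(z_i-z_j).
\]
A nonzero entry has $ij\notin G_0\cap G_1$ and $ij\in G_0\cup G_1$. In that case $\gamma^*\sigma$ is a form on $X_{G_0\cap G_1}$, and the second factor lies in $L_{G_0\cup G_1}$. So the cocycle lies in $K^1(U)$ and has weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formal}]
Let $W'_t\subset W_t$ consist of everything in degrees below $t(n-1)$ and of the cocycles in degree $t(n-1)$. Then $\bigoplus_tW'_t$ is a differential graded subalgebra of $\bigoplus_tW_t$. Taking the classes of the top cocycles, and killing the lower degrees, maps it to the cohomology algebra. By Lemma~\ref{l:pure}, both maps
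\[
\bigoplus_tW_t(U)\longleftarrow\bigoplus_tW'_t(U)\longrightarrow\HH^*(F(U);\C)
\]
are quasi-isomorphisms. They are natural and multiplicative. Now combine them with \eqref{e:zigzag}.
\end{proof}

\section{Graph-complexes}\label{s:graphs}

\subsection{Graphs with labeled external vertices}
Let $\cG(k)$ be spanned by oriented graphs with external vertices $1,\dots,k$ of any valence and unlabeled internal vertices of valence $\ge3$, with an external vertex in each component. The orientation conventions are those of Subsection~\ref{ss:statement}, except that external vertices now have degree $0$ and are not part of the order. The differential, of degree $+1$, is the sum of the contractions of all edges that are not loops and have an internal endpoint. To contract an edge, direct it to an internal endpoint, move that vertex and the edge to the front of the order, and delete them from it.

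Union along the external vertices makes $\cG(k)$ a commutative differential graded algebra. A pointed map $k_+\to l_+$ acts by gluing external vertices; the result is zero if a non-isolated vertex goes to $0$. Thus $\cG$ is a functor on $\Gamma$.

The complexity $t=E-I$ gives a natural grading $\cG=\bigoplus_t\cG_t$. If the external valences add up to $s$, then $3I+s\le2E$, that is,
\begin{equation}\label{e:bound}
I\le2t-s.
\end{equation}
So $\cG_t(k)$ is finite-dimensional. The degree of a graph is $t(n-1)-I$, which lies between $t(n-3)+s$ and $t(n-1)$.

\begin{lemma}\label{l:res}
There is a quasi-isomorphism of algebras $\cG(k)\to\HH^*\Conf(k,\R^n)$, natural on $\Gamma$, that sends the edge $ij$ to $\omega_{ij}$ and $\cG_t(k)$ to degree $t(n-1)$.
\end{lemma}

\begin{proof}
Consider the graphs in which the vertex $k$ is either isolated, or univalent and joined to another external vertex. They span the subcomplex $\cG(k-1)\otimes\langle1,\omega_{1k},\dots,\omega_{k-1,k}\rangle$, where $\omega_{ij}$ denotes the edge $ij$. The quotient is $R_1\oplus R_2$. In $R_1$ the vertex $k$ is univalent and joined to an internal vertex, and in the subcomplex $R_2$ it has valence $\ge2$. The component $R_1\to R_2$ of the differential contracts the edge at $k$. It is an isomorphism: its inverse makes $k$ internal and attaches a new univalent vertex $k$ to it. So the quotient is acyclic. By induction from $\cG(0)=\Q$, the monomials \eqref{e:basis} form a basis of $\HH(\cG(k))$.

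The loop $\omega_{ii}$ is the differential of an internal loop joined to $i$ by an edge. The three-term expression in \eqref{e:arnold} is, up to sign, the differential of the tripod with ends $i,j,l$, and this holds also when $l=i$. The latter case gives $\omega_{ij}^2=0$ in cohomology for odd $n$; for even $n$ this relation holds by parity. We get an algebra map $\HH^*\Conf(k,\R^n)\to\HH(\cG(k))$. It is bijective on bases, and it is natural by \eqref{e:action}. In particular the cohomology of $\cG_t(k)$ lies in the top degree $t(n-1)$ of this complex. Projection of each $\cG_t(k)$ to its top cohomology is the required map.
\end{proof}

The algebra $\cG(k)$ is free on the graphs that are connected and nonempty once the external vertices are cut out. These generators have degree $\ge2$, and the differential lowers the number of internal vertices. So $\cG(k)$ is a Sullivan algebra of finite type. Let $\cQ(k)=\bigoplus_t\cQ_t(k)$ be its complex of indecomposables.

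\begin{lemma}\label{l:indec}
The homology of the complex of right $\Gamma$-modules $\cQ_t^\vee$ is concentrated in degree $t(n-2)+1$, where it is $\Q\otimes\pi_{t(n-2)+1}\Conf(\bullet,\R^n)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:formal} and Lemma~\ref{l:F}, $\Conf(k,\R^n)$ is formal over $\C$, hence over $\Q$ \cite[Theorem 12.1]{Sul}. By Lemma~\ref{l:res}, $\cG(k)$ is then a Sullivan model of $\Conf(k,\R^n)$, compatibly with the given identification of cohomology. Therefore
\begin{equation}\label{e:pi}
\HH(\cQ(k)^\vee)\cong\Q\otimes\pi_*\Conf(k,\R^n).
\end{equation}
Under this isomorphism the Whitehead bracket is dual to the quadratic part of the differential, and the Hurewicz map is dual to $\HH^{>0}(\cG(k))\to\HH(\cQ(k))$; see \cite[\S\S13--15]{FHT}.

The fibration $\Conf(k,\R^n)\to\Conf(k-1,\R^n)$ has a section, and its fiber is homotopy equivalent to a wedge of $(n-1)$-spheres. By induction, both sides of \eqref{e:pi} are generated under the bracket by their part of degree $n-1$. By the Hurewicz theorem this part is dual to the span of the $\omega_{ij}$, and so it has complexity $1$. The bracket adds complexities. Hence complexity $t$ is spanned by brackets of $t$ generators, which have degree $t(n-2)+1$. Finally, a morphism of $\Gamma$ acts on both sides of \eqref{e:pi} by maps that preserve brackets and agree on the generators. So \eqref{e:pi} is natural.
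\end{proof}

\subsection{Tensor products over $\Omega$}\label{ss:tensor}
Let $\hat\cG(k)\subset\cG(k)$ be spanned by the graphs with no isolated vertex. This is a complex of left $\Omega$-modules, dual to the cross-effect of $\cG^\vee$. Let $\cV(s)\subset\hat\cG(s)$ be spanned by the graphs whose external vertices are all univalent. Every graph in $\hat\cG(k)$ is glued from such a graph, uniquely up to relabeling. So, ignoring the differential,
\[
\hat\cG=\bigoplus_s\Q[\Omega(s,\bullet)]\otimes_{\Sigma_s}\cV(s).
\]
Hence for any complex $M$ of right $\Omega$-modules we have, as graded vector spaces,
\begin{equation}\label{e:free}
M\otimes_\Omega\hat\cG=\bigoplus_sM(s)\otimes_{\Sigma_s}\cV(s).
\end{equation}
The right side is exact in $M$. Thus $\hat\cG_t$ is a bounded complex of flat modules, and its dual is a bounded complex of injective modules. In particular, $-\otimes_\Omega\hat\cG$ preserves quasi-isomorphisms. It also commutes with homotopy colimits. All this applies to $\hat\cQ$ as well, with $\cV(s)$ replaced by its connected part.

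We need two examples. For a pointed set $S$, let $M_S$ be the right $\Omega$-module whose $s$-th component has basis the maps $g\colon s\to S\setminus\{*\}$. Equivalently, $M_S(s)=(\Q[S]/\Q[*])^{\otimes s}$, which is functorial in $S$. For finite $S$, gluing the external vertices along $g$ gives, by \eqref{e:free}, a natural isomorphism of complexes
\begin{equation}\label{e:ex1}
M_S\otimes_\Omega\hat\cG\cong\cG(S).
\end{equation}

The module $\widetilde\HH_{ms}(S^{m\bullet})$ is a single line in the $s$-th component, on which $\Sigma_s$ acts by $\mathrm{sign}^{\otimes m}$. Tensoring with it kills every graph with an external vertex of valence $\ge2$, and it turns the $s$ labeled vertices into unlabeled ones of degree $-m$. Only the contractions of edges between internal vertices survive in the differential, and their sum is the transpose of vertex expansion. Therefore
\begin{equation}\label{e:ex2}
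\widetilde\HH_{ms}(S^{m\bullet})\otimes_\Omega\hat\cG_t\cong\EH(s,t)^\vee,\qquad
\widetilde\HH_{ms}(S^{m\bullet})\otimes_\Omega\hat\cQ_t\cong\Ep(s,t)^\vee.
\end{equation}

\begin{proof}[Proof of \eqref{e:extH} and \eqref{e:extP}]
By Lemmas~\ref{l:res} and \ref{l:indec}, each of $\hat\cG_t^\vee$ and $\hat\cQ_t^\vee$ has a single homology module, namely the target in \eqref{e:extH} or \eqref{e:extP}. Truncation connects each complex to that module by quasi-isomorphisms. Being bounded complexes of injectives, they compute the derived maps into these targets. Since $\hom_\Omega(M,N^\vee)=(M\otimes_\Omega N)^\vee$, the claim follows from \eqref{e:ex2}.
\end{proof}

\section{Rational homology and homotopy of $\Emn$}\label{s:end}

\begin{lemma}\label{l:scan}
The complexes of right $\Omega$-modules $\hocolim_{U\in\cP}M_{\pi_0U^+}\otimes\C$ and $\widetilde\HH_*(S^{m\bullet};\C)$ are quasi-isomorphic.
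\end{lemma}

\begin{proof}
For a pointed manifold $Y$, apply $S\mapsto M_S\otimes\C$ to the simplicial set of smooth simplices of $Y$, and call the associated complex $D_Y$. Then $D_Y(s)$ computes the reduced homology of $Y^{\wedge s}$, and it is a natural direct summand of the smooth chains of $Y^s$. We claim that there are quasi-isomorphisms
\[
\hocolim_{U}M_{\pi_0U^+}\otimes\C\longleftarrow\hocolim_UD_{U^+}\longrightarrow D_{S^m}\longrightarrow\widetilde\HH_*(S^{m\bullet};\C).
\]
The first is induced by $U^+\to\pi_0U^+$, whose fibers are contractible.

The second is induced by the inclusions. By \eqref{e:P}, the sets $(U^+)^s$ form an open cover of $(S^m)^s$. The $U$ for which $(U^+)^s$ contains a given simplex form a poset closed under intersections, which is therefore empty or contractible. So the homotopy colimit of the chains of the $(U^+)^s$ is quasi-isomorphic to the complex of chains subordinate to the cover, and hence to the chains of $(S^m)^s$. Now pass to the direct summands.

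For the third, choose an $m$-form $\nu$ on $S^m$ of integral $1$. Send a chain in $D_{S^m}(s)$ of degree $ms$ to the fundamental class of $S^{ms}$ times the integral of $\nu\times\dots\times\nu$ over the chain. Send the other degrees to zero. This is a $\Sigma_s$-equivariant quasi-isomorphism. It vanishes on the image of every proper diagonal, because $\nu\wedge\nu=0$. So it is a map of $\Omega$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first check finiteness. A connected hairy graph has $s\le t+1$. By \eqref{e:bound}, it has $t\ge1$ and degree
\[
t(n-1)-I-ms\ \ge\ t(n-3)-(m-1)s\ \ge\ t(n-m-2)-(m-1)\ \ge\ t.
\]
Each complexity contains finitely many graphs. So $\Ep$ is positively graded, and both $\Ep$ and $\EH$ are of finite type. In particular their sums over $(s,t)$ are also products. The right-hand isomorphisms in (i) and (ii) now follow from \eqref{e:extH} and \eqref{e:extP}.

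Next, there are quasi-isomorphisms
\begin{align*}
\hocolim_U\cA(F(U))
&\simeq\hocolim_U\HH^*(F(U);\C)&&\text{by Theorem~\ref{t:formal}},\\
&\simeq\hocolim_U\cG(\pi_0U^+)\otimes\C&&\text{by Lemmas~\ref{l:F} and \ref{l:res}},\\
&\cong\bigl(\hocolim_UM_{\pi_0U^+}\otimes\C\bigr)\otimes_\Omega\hat\cG&&\text{by \eqref{e:ex1}},\\
&\simeq\widetilde\HH_*(S^{m\bullet};\C)\otimes_\Omega\hat\cG&&\text{by Lemma~\ref{l:scan}},\\
&\cong(\EH)^\vee\otimes\C&&\text{by \eqref{e:ex2}}.
\end{align*}
By Proposition~\ref{p:calc}, $\HH_*(\Emn;\C)\cong\HH(\EH)\otimes\C$. Comparing dimensions proves (i).

In particular, $\Emn$ is connected and has rational homology of finite type. Connected sum makes it a homotopy associative $H$-space. By the Milnor--Moore theorem \cite[Appendix]{MM}, its rational homology is isomorphic, as a graded vector space, to the graded symmetric algebra on $\Q\otimes\pi_*\Emn$. On the other hand, $\HH(\EH)$ is the graded symmetric algebra on $\HH(\Ep)$. The dimensions of a positively graded space of finite type are determined, by induction on the degree, by those of its symmetric algebra. So (i) implies (ii).
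\end{proof}

\end{document}
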